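# Threshold for disentanglement-induced multistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear master equation describing spontaneous disentanglement is known from numerics to be bistable for transverse Ising rings of two and five spins. Here a range of bistability at positive temperature is proved to exist for every number of spins $L\ge2$. For long rings the critical disentanglement strength is obtained in closed form. There is exactly one steady state below it, and there are exactly three above it, two of which are stable. The critical strength vanishes as $L\to\infty$, and it does so exponentially at the lowest temperatures. An arbitrarily small fixed disentanglement rate is also shown to yield magnetized steady states in all sufficiently long rings at a fixed low temperature.

**Introduction** - A finite quantum system that relaxes to thermal equilibrium has a single steady state, and therefore cannot magnetize spontaneously. Buks [1] proposed that this restriction is lifted by a nonlinear term in the master equation (ME), which suppresses correlations between subsystems [2]. For the transverse Ising model (TIM), steady states of opposite magnetization were found numerically with $L=2$ and $L=5$ spins. The location of the phase transition (PT) was estimated for $L=2$ by minimizing an effective free energy over a family of pure states.

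Later studies apply the rapid disentanglement limit to driven magnetic resonators [3], and compare different nonlinear terms for two spins [4]. The closest work on size dependence is Ref. [5]. There disentanglement acts on all pairs of particles, and its impact is estimated by comparing ground state correlations with the spread of the Hamiltonian. That estimate does not determine steady states. To my knowledge, neither a proof of bistability nor a threshold is available for general $L$.

Both are derived below for the ME of Ref. [1], including its unitary and entropy terms. Two familiar ideas underlie the result. A weak nonlinearity can localize a tunneling doublet [6], and the doublet of a large ordered system is very sensitive to perturbations [7]. The task is to control the full ME uniformly in $L$, although the relevant energy scale can be exponentially small.

**Nonlinear ME** - Set $\hbar=k_{\rm B}=1$, and measure energies and rates in units of the Ising coupling $J$. With $h=B/J>0$ the transverse field, the Hamiltonian of the ring is

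$$H=-h\sum_{l=1}^L\sigma_{l,z}-\sum_{l=1}^L\sigma_{l,x}\sigma_{l+1,x}.$$

The ME is $\dot\rho=-i[H,\rho]-\{\Theta-\langle\Theta\rangle,\rho\}$, where $\Theta=\gamma_{\rm H}(\beta H+\log\rho)+\gamma_{\rm D}\mathcal Q^{(\rm D)}$ and $\beta=1/T$. The first part of $\Theta$ generates thermalization [8]. The second is built from the nearest neighbor covariances

$$c_{l,ab}(\rho)=\langle\sigma_{l,a}\sigma_{l+1,b}\rangle-\langle\sigma_{l,a}\rangle\langle\sigma_{l+1,b}\rangle,\qquad a,b\in\{x,y,z\}.$$

According to Refs. [1,2], $\mathcal Q^{(\rm D)}=\frac13\sum c_{l,ab}\,\sigma_{l,a}\sigma_{l+1,b}$, up to a scalar that drops out of the ME. For $L=2$ this sum counts the single pair twice, which only rescales $\gamma_{\rm D}$. Define

$$\Gamma=\beta\gamma_{\rm H},\qquad g=\frac{\gamma_{\rm D}}{3\beta\gamma_{\rm H}},\qquad A(c)=g\sum_{l,a,b}c_{l,ab}\,\sigma_{l,a}\sigma_{l+1,b},\qquad G=-T\log\rho .$$

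The ME becomes

$$\dot\rho=-i[H,\rho]-\Gamma\{W,\rho\},\qquad W=H+A-G-\langle H+A-G\rangle ,\tag{1}$$

with $A=A(c(\rho))$.

A positive eigenvalue $p$ of $\rho$ obeys $\dot p/p=-2\gamma_{\rm H}\log p+O(1)$, so sufficiently small eigenvalues grow. Hence no singular state, and in particular no pure state, is stable at $T>0$. In what follows, a *steady state* has full rank. It is *stable* if all eigenvalues of the linearized ME, acting on traceless matrices, have negative real parts.

**Spin PT** - For $h<1$ the two lowest levels of $H$ are split by $\Delta\simeq2h^L\sqrt{(1-h^2)/(\pi L)}$ [9]. Let

$$m=(1-h^2)^{1/8},\qquad \kappa=m^2\sum_{n\ge2}2n\binom{1/2}{n}^2h^{2n},\qquad \boxed{\,g_{\rm c}=\frac{\Delta}{2\kappa L}\coth\frac{\beta\Delta}{2}\,}\tag{2}$$

The magnetization is $\langle\sigma_x\rangle/L$, where $\sigma_x=\sum_l\sigma_{l,x}$.

*Theorem 1 (critical rate).* Let $L\to\infty$ at fixed $h$, with $\gamma_{\rm H}$ bounded away from zero and $T\log L\to0$. Assume that $gL\Lambda\to0$, where $\Lambda=\min\{L,\log(L/T)\}$. Then the following holds for all large $L$.

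(a) If $h<1$ and $g/g_{\rm c}\to\theta<1$, there is exactly one steady state, and it is stable.

(b) If $h<1$ and $g/g_{\rm c}\to\theta\in(1,\infty)$, there are exactly three steady states. One is unmagnetized and unstable. The other two are stable, with magnetization $\pm mu+o(1)$, where $u>0$ solves

$$R\coth\beta R=\kappa gL,\qquad R=\sqrt{\Delta^2/4+(\kappa gLu)^2}.\tag{3}$$

(c) If $h<1$ and $g/g_{\rm c}\to\infty$, there are two stable steady states with magnetization $\pm m+o(1)$.

(d) If $h>1$, there is exactly one steady state, and it is stable.

The assumption $gL\Lambda\to0$ is automatic in (a) and (b), because $\kappa Lg_{\rm c}\le T+\Delta/2$. The next statement does not require $g$ or $T$ to decrease with $L$.

*Theorem 2 (fixed rates).* For $h<1$ and $\eta>0$ there is a constant $M$ with the following property. If $L,\gamma_{\rm H}\ge M$, if $g,T\le1/M$, and if

$$g\ge M\left[\frac{T+\Delta}{L}+Te^{-2\beta(1-h)}\right],$$

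then there are two steady states with magnetizations within $\eta$ of $m$ and $-m$.

*Theorem 3 (every size).* Let $L\ge2$ and $h<2$. For every sufficiently large $g$, there are two stable steady states of opposite magnetization whenever $T$ and $1/\gamma_{\rm H}$ are small enough. When these two parameters tend to zero, and then $g\to\infty$, the magnetizations tend to $\pm\sqrt{1-h^2/4}$.

**Frozen covariances** - Consider first Eq. (1) with $A=A(c)$ held fixed. Let $G_j$ and $p_j$ be the eigenvalues of $G$ and $\rho$, and let

$$\omega(x)=x\coth(\beta x/2)\ge\max\{2T,|x|\}.$$

In an eigenbasis of $G$, the maps $\hat\omega$ and $\mathcal T$ multiply the $(j,k)$ matrix element by $\omega(G_j-G_k)$ and by $\tanh[\beta(G_j-G_k)/2]$, respectively. The operator norm is denoted by $\|\cdot\|$, and the trace norm by $\|\cdot\|_1$.

The partial fraction expansion of $\omega$ reads

$$\omega(x)=2T+4T\sum_{n\ge1}\left(1-\frac{\nu_n^2}{x^2+\nu_n^2}\right),\qquad\nu_n=2\pi nT .$$

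Each fraction is the Fourier transform of a probability density. Thus $\hat\omega=2T+4T\sum_n(1-\mathcal M_n)$, where each $\mathcal M_n$ is an average of conjugations by unitaries $e^{isG}$. By the Trotter formula, $-i\,{\rm ad}_K-\Gamma(\hat\omega-2T)$ generates a contraction semigroup for any Hermitian $K$, where ${\rm ad}_K=[K,\cdot\,]$. Consequently, in both norms,

$$\big\|(\lambda+i\,{\rm ad}_K+\Gamma\hat\omega)^{-1}\big\|\le\frac1{2\gamma_{\rm H}},\qquad{\rm Re}\,\lambda\ge0.\tag{4}$$

*Lemma 1.* The frozen ME has exactly one steady state $\rho_c$. It is stable, it depends smoothly on $c$, and it satisfies

$$(\Gamma+i\mathcal T)W=i\mathcal TA,\qquad\|W\|\le\frac{\|[H,A]\|}{2\gamma_{\rm H}}.\tag{5}$$

For $A=0$ this is the known stability of thermal equilibrium [10].

*Proof.* Matrix elements of Eq. (1) show that a steady state obeys $\Gamma W=-i\mathcal TH$. Since $H=G+W-A$ up to a scalar, the first relation follows. Applying $\hat\omega$ gives $\Gamma\hat\omega W=i[H,G]$, that is, $(i\,{\rm ad}_H+\Gamma\hat\omega)W=i[H,A]$. Equation (4) then yields the bound.

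The derivative of the logarithm satisfies $T\{\delta\log\rho,\rho\}=\hat\omega\,\delta\rho$. The linearization of Eq. (1), including a variation of $A$, is therefore

$$\delta\dot\rho=-i[H,\delta\rho]-\Gamma\hat\omega\,\delta\rho-\Gamma\{W,\delta\rho\}+2\Gamma\rho\,{\rm Tr}(W\delta\rho)-\Gamma\{\delta A-\langle\delta A\rangle,\rho\}.\tag{6}$$

Put $D=iH+\Gamma W$. Stationarity reads $D\rho+\rho D^\dagger=0$, so $\rho^{-1/2}D\rho^{1/2}=iK$ with $K$ Hermitian. The substitution $\delta\rho=\rho^{1/2}V\rho^{1/2}$ turns the first three terms of Eq. (6) into $-(i\,{\rm ad}_K+\Gamma\hat\omega)V$. By Eq. (4), their spectrum lies in the open left half plane. These terms map $\rho$ to $-2\gamma_{\rm H}\rho$, and the fourth term is a multiple of $\rho$. Passing to the quotient by $\rho$ proves stability for $\delta A=0$.

Now deform $A$ linearly to zero. By Eq. (5), all steady states remain in a compact set of full rank matrices, and all are nondegenerate. The implicit function theorem shows that their number is constant and that they vary smoothly. At $A=0$ one has $W=0$, which leaves only the Gibbs state. ∎

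The steady states of the full ME thus correspond to the fixed points of $\Phi(c)=c(\rho_c)$. The maximum norm is used for $c\in\mathbb R^{9L}$, and $\Phi$ is considered on the cube $\|c\|\le2$. Actual covariances obey $\|c\|\le1$.

For ${\rm Re}\,z\ge0$, let $\delta\rho$ be the solution of Eq. (6) at $\rho_c$ with $\delta\dot\rho=\Gamma z\,\delta\rho$ and $\delta A=A(\delta c)$. Denote the resulting variation of $c(\rho)$ by $\chi(z)\delta c$. Then $\chi(0)=\Phi'(c)$. At a fixed point, $\Gamma z$ is an eigenvalue of the full linearized ME exactly when

$$\det[1-\chi(z)]=0.\tag{7}$$

To estimate $\chi$, define

$$Y_{jk}=\frac{(\delta A-\langle\delta A\rangle)_{jk}}{z+\omega(G_j-G_k)},\qquad\|Y\|_\rho^2=\sum_{j,k}(p_j+p_k)|Y_{jk}|^2 .\tag{8}$$

The Cauchy-Schwarz inequality gives $\|\{Y,\rho\}\|_1\le\sqrt2\,\|Y\|_\rho$.

*Lemma 2.* The norm of $\mathcal T$, with respect to the operator norm, is at most $2L+3$. It is also $O(\log(2+\beta\|{\rm ad}_G\|))$. Let $N\ge1$ be any bound on it, and suppose that $\Gamma\ge2N$ and that $\nu=N\|A\|/\gamma_{\rm H}$ is small. Then, with an absolute implied constant,

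$$\|W\|\le2\nu T,\qquad\|\delta\rho+\{Y,\rho\}\|_1=O(\nu+\Gamma^{-1})\,\|Y\|_\rho .\tag{9}$$

*Proof.* The function $\tanh(x/2)$ is a probability average of ${\rm sgn}(x-y)$ over $y$. With the $G_j$ ordered, the entries with $\beta(G_j-G_k)>y$ form a staircase. Following Ref. [11], cut out the rectangle whose corner is the end of the middle row. Restriction to a rectangle has norm at most one. What remains is a direct sum of two staircases, each with at most half as many rows. Restriction to the staircase therefore has norm at most $L+1$, which gives the first bound.

The second bound follows from

$$\mathcal T=2\int_0^\infty\frac{\sin(s\beta\,{\rm ad}_G)}{\sinh\pi s}\,ds,$$

because the numerator has norm at most $\min\{1,s\beta\|{\rm ad}_G\|\}$.

Equation (5) now gives $\Gamma\|W\|\le2N\|A\|$. In Eq. (6), replace $H$ by $G+W-A$. The terms containing $W$ or $A$ form a map whose norm, with respect to $\|\cdot\|_1$, is at most $2\|A\|+(2+4\Gamma)\|W\|=O(N\|A\|)$. By Eq. (4) with $K=G$, they change $\delta\rho$ by a relative amount $O(\nu)$.

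Without these terms the equation is diagonal. Its solution is $-\{Y,\rho\}$, except for an additional $i(G_j-G_k)/\Gamma$ in the denominators of Eq. (8). This changes each element by a relative amount $O(1/\Gamma)$. ∎

**Ground doublet** - Three published properties of the TIM with $h<1$ are needed.

(i) In each eigenspace of the mirror operator $\prod_l\sigma_{l,z}$, the Hamiltonian describes free fermions of energy at least $2|1-h|$ [9,12]. The lowest states $|e\rangle$ and $|o\rangle$ of the two sectors have energies $E_1$ and $E_1+\Delta$. The remaining levels obey, for every $\beta>0$,

$$\sum_ne^{-\beta(E_n-E_1)}\le2\left(1+e^{-2\beta|1-h|}\right)^L-2.\tag{10}$$

For $h>1$ the same bound holds for all levels above the unique ground state.

(ii) In both states, $\langle\sigma_{l,z}\rangle$ tends to $\mu=\sum_{n\ge1}2n\binom{1/2}{n}^2h^{2n-1}$. This is the $h$ derivative of $(2\pi)^{-1}\int_0^{2\pi}|1+he^{ik}|\,dk$, which is minus the ground state energy per spin [12].

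(iii) The matrix element $\langle e|\sigma_{l,x}|o\rangle$ tends to $m$ [13].

By the Perron-Frobenius theorem, both states are real and invariant under translations and reflections of the ring. Let $P$ project onto their span, and define

$$|\pm\rangle=\frac{|e\rangle\pm|o\rangle}{\sqrt2},\qquad\mathsf Z=|+\rangle\langle+|-|-\rangle\langle-|,\qquad\mathsf X=|e\rangle\langle e|-|o\rangle\langle o| .$$

As in Ref. [14], the sum rule

$$\sum_n(E_n-E_1)|\langle n|\sigma_x|e\rangle|^2=2h\sum_l\langle e|\sigma_{l,z}|e\rangle$$

and its counterpart for $|o\rangle$ give $\|(1-P)\sigma_xP\|=O(\sqrt L)$. The single negative term in the counterpart is $O(\Delta L^2)$. Hence $\|(\sigma_x/L\mp m)|\pm\rangle\|\to0$. A Pauli product $S$ on one bond obeys $[\sigma_x/L,S]=O(1/L)$, and therefore $\langle+|S|-\rangle\to0$.

It follows that $PSP$ is a combination of $P$ and $\mathsf Z$, up to $o(1)$. Products that are even under the mirror operator have no $\mathsf Z$ component. Products with exactly one $\sigma_y$ have zero expectation in the real states $|\pm\rangle$. The only $\mathsf Z$ components thus belong to $\sigma_{l,x}$, $\sigma_{l,x}\sigma_{l+1,z}$ and $\sigma_{l,z}\sigma_{l+1,x}$. They are related by the identity

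$$[H,\sigma_{l,y}]=2i\left[h\sigma_{l,x}-\sigma_{l,z}(\sigma_{l-1,x}+\sigma_{l+1,x})\right].$$

The expectation of its left side in $|+\rangle$ is $O(\Delta)$. Thus $\langle+|\sigma_{l,x}\sigma_{l+1,z}|+\rangle\to w=hm/2$.

Up to $o(1)$, a doublet state with $\langle\mathsf Z\rangle=u$ consequently has covariances $\bar c(u)$, where

$$\bar c_{xz}=\bar c_{zx}=-(m\mu-w)u,\qquad\bar c_{xx}=\langle+|\sigma_{l,x}\sigma_{l+1,x}|+\rangle-m^2u^2,\tag{11}$$

and the other components do not depend on $u$. Note that $2w(m\mu-w)=\kappa>0$. Define

$$b=\kappa gL,\qquad s(c)=-\frac{w}{\kappa L}\sum_l(c_{l,xz}+c_{l,zx}).$$

The linear functional $s$ is bounded uniformly in $L$, and

$$s(\bar c(u))=u,\qquad PA(c)P={\rm const}\cdot P-b\,s(c)\,\mathsf Z+o(b)\|c\| .\tag{12}$$

**Critical rate** - This section proves Theorem 1. Its assumptions and Eq. (5) give $\|{\rm ad}_G\|=O(L)$. Lemma 2 thus applies with $N=O(\Lambda)$, and both $N/\Gamma$ and $\nu$ tend to zero. In particular, $\|W\|=o(T)$.

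In cases (a) and (b), let $\varepsilon=(\Delta/2)\coth(\beta\Delta/2)$. In case (c), let $\varepsilon=b$ and consider only $|s(c)|\ge1/2$. With $R=(\Delta^2/4+b^2s^2)^{1/2}$, in all three cases

$$\varepsilon\to0,\qquad\Delta,\,T,\,b=O(\varepsilon),\qquad\max\{R,T\}\ge\varepsilon/2 .$$

It suffices to treat subsequences on which $\Delta/\varepsilon$ and $T/\varepsilon$ converge. All estimates below are uniform in $c$ and in ${\rm Re}\,z\ge0$.

The state $\rho_c$ is the Gibbs state of $H+A-W$. Measure energy from the center of the doublet. By Weyl's inequality, this operator has two eigenvalues of size $O(\varepsilon)$, and the others exceed a positive constant. Equation (10), applied at $\beta/2$, bounds the total population of the others by $p_{\rm ex}\le e^{-\alpha\beta}$, with a constant $\alpha>0$. Here $T\log L\to0$ is used.

A normalized vector $v$ in the low subspace obeys $\|Hv\|=O(\varepsilon)$, so $\|(1-P)v\|=O(\varepsilon)$. A unitary $1+O(\varepsilon)$ therefore maps this subspace onto the doublet, and carries the operator to $P(H+A-W)P+O(\varepsilon^2)$. By Eq. (12), and up to a scalar, this equals

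$$-\tfrac12\Delta\,\mathsf X-b\,s\,\mathsf Z+o(\varepsilon).$$

Since $\max\{R,T\}\ge\varepsilon/2$, the error changes the two-level Gibbs state by $o(1)$. Hence

$$\Phi(c)=\bar c\big(F(s(c))\big)+o(1),\qquad F(s)=\frac{bs}{R\coth\beta R}.\tag{13}$$

Next consider $Y$ for $\|\delta c\|\le1$, so that $\|\delta A\|=O(\varepsilon)$. Its elements fall into three groups.

- Elements with exactly one index in the low subspace have denominators bounded away from zero. They contribute $O(\varepsilon)$ to $\|Y\|_\rho$.
- Elements with no index in the low subspace contribute $O(\beta\varepsilon\sqrt{p_{\rm ex}})=o(1)$.
- In the low $2\times2$ block, the numerator is $-b\,s(\delta c)(\mathsf Z-\langle\mathsf Z\rangle)+o(\varepsilon)$. If $T/\varepsilon$ has a positive limit, all denominators are at least of order $\varepsilon$. If $T/\varepsilon\to0$, this still holds off the diagonal. In that case $p_2\le e^{-\beta\varepsilon/2}$ and $(\delta A-\langle\delta A\rangle)_{11}=O(\varepsilon)(p_2+p_{\rm ex})$. The diagonal then contributes $O(\beta\varepsilon\sqrt{p_2+p_{\rm ex}})=o(1)$, and the same is true in the two-level problem.

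Thus $\|Y\|_\rho=O(1)$, and $Y$ agrees with its two-level counterpart up to $o(1)$ in this norm. Lemma 2 gives

$$\chi(z)\,\delta c=\ell(z)\,\bar c\,'(F(s))\,s(\delta c)+o(1)\|\delta c\|,\tag{14}$$

where

$$\ell(z)=b\sum_{j,k=1}^2\frac{(p_j+p_k)\,|(\mathsf Z-\langle\mathsf Z\rangle)_{jk}|^2}{z+\omega(G_j-G_k)}$$

is evaluated in the two-level Gibbs state. All weights in this sum are nonnegative, and at $z=0$ it is the static susceptibility. Therefore

$$|\ell(z)|\le\ell(0)=F'(s).\tag{15}$$

The leading term in Eq. (14) has rank one, and by Eq. (12) its trace is $\ell(z)$. One minus this term has an inverse that is bounded uniformly in $L$, provided that $\ell$ stays away from one.

The function $R\coth\beta R$ increases strictly with $|s|$, starting from $\kappa Lg_{\rm c}$. For $\theta<1$, the equation $u=F(u)$ thus has only the root $u=0$, at which $F'\to\theta$. For $\theta>1$ it also has the two roots (3), at which $F'<1$. These properties are shared by the $C^1$ limit of $F$ along the subsequence. In case (c), $F\to{\rm sgn}$ and $F'\to0$ for $|s|\ge1/2$, and the limiting roots are $\pm1$.

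By Eq. (13), every fixed point of $\Phi$ in the region considered lies within $o(1)$ of $\bar c(u)$ for one of these roots. Equations (13) and (14), together with the inverse function theorem, give exactly one fixed point in a small ball around each $\bar c(u)$. The radius of the ball is independent of $L$. This establishes the counts and the magnetizations.

At a root with $F'<1$, Eqs. (14) and (15) show that $1-\chi(z)$ is invertible for all ${\rm Re}\,z\ge0$. The steady state is then stable by Eq. (7).

The fixed point near $u=0$ is mirror symmetric, by its uniqueness. For $\theta>1$, the determinant in Eq. (7) has at $z=0$ the sign of $1-\theta$, which is negative. It is real for real $z$, and it tends to one as $z\to\infty$. It therefore has a positive zero, and this state is unstable.

In case (d), take $\varepsilon=gL$. The low subspace is now one-dimensional, and the same estimates give $\|\chi(z)\|=o(1)$. Thus $\Phi$ is a contraction of the cube, and its unique fixed point is stable. ∎

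**Fixed rates** - The proof of Theorem 2 uses two facts about the infinite chain. A translation invariant state of minimal energy density is a ground state [15]. For $0<h<1$, every ground state is a mixture of two pure states $\varphi_\pm$ [16], whose magnetizations are $\pm m$ [12]. In particular, $|\pm\rangle$ converge locally to $\varphi_\pm$.

Let $\mathcal K$ be the compact convex set of translation invariant $c$ with $\|c\|\le1$ and $s(c)\ge1/2$. By Lemma 1, $\rho_c$ is translation invariant for $c\in\mathcal K$, and $\|W\|=O(gL/M)$. Take any sequence of admissible parameters and of points $c\in\mathcal K$ with $M\to\infty$.

The state $\rho_c$ minimizes the free energy of $H+A-W$, and $\langle W\rangle=0$. Comparison with the trial state $|+\rangle$ gives

$$\langle H\rangle-T\mathcal S+\langle A\rangle\le E_1+\Delta/2+\langle+|A|+\rangle+\|W\|,\tag{16}$$

where $\mathcal S\le L\log2$ is the entropy. Hence $\langle H\rangle-E_1=o(L)$. Every local limit of $\rho_c$ thus has the form $\frac{1+u}2\varphi_++\frac{1-u}2\varphi_-$, with $|u|\le1$.

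On the other hand, Eq. (10) implies that

$$\langle H\rangle-T\mathcal S\ge E_1-T\log2-LTe^{-2\beta(1-h)}.$$

Inserting this into Eq. (16), and using the assumed lower bound on $g$, yields $\langle A\rangle-\langle+|A|+\rangle\le O(gL/M)$. By Eq. (12), the left side equals $gL[\kappa s(c)(1-u)+o(1)]$. Since $s(c)\ge1/2$, it follows that $u=1$.

Consequently, $\rho_c$ tends to $\varphi_+$ uniformly on $\mathcal K$, and $s(\Phi(c))\to1$. For large $M$, the map $\Phi$ sends $\mathcal K$ into itself, and Brouwer's theorem provides a fixed point. Its mirror image is the second steady state. ∎

**Rapid disentanglement** - To prove Theorem 3, a stable ground state is first constructed for the auxiliary equation

$$\dot\psi=-(H+A-\langle H+A\rangle)\psi,\qquad A=A(c(\psi)).\tag{17}$$

It is then continued to a steady state of Eq. (1).

Let $n_z=h/2$ and $n_x=\sqrt{1-n_z^2}>0$. The single spin states parallel and antiparallel to $(n_x,0,n_z)$ are denoted by $|0\rangle$ and $|1\rangle$, and $\Omega=|0\cdots0\rangle$. A product state with unit Bloch vectors $\mathbf k_l$ has energy

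$$\mathcal E=\sum_l\left[(k_{l,z}-n_z)^2+k_{l,y}^2+\tfrac12(k_{l,x}-k_{l+1,x})^2\right]-L(1+n_z^2).$$

Thus $\Omega$ is a nondegenerate minimum among product states.

The state $\Omega$ is also the unique ground state of

$$H_*=H+n_z^2\sum_l\big(|11\rangle\langle00|+|00\rangle\langle11|\big)_{l,l+1}.$$

This is checked bond by bond, as for other factorized ground states [17]. Share each field term equally between two bonds, and add $1+n_z^2$ to each bond. The resulting bond operator annihilates $|00\rangle$, and it has the eigenvalue $2+n_z^2$ on the singlet. On the span of $(|01\rangle+|10\rangle)/\sqrt2$ and $|11\rangle$ it is

$$\begin{pmatrix}2-n_z^2&2\sqrt2\,n_xn_z\\2\sqrt2\,n_xn_z&4n_z^2\end{pmatrix},$$

which has positive trace and determinant $4n_z^4>0$.

Near $\Omega$, write $\psi\propto U(\zeta)(\Omega+\xi/g)$. Here $U(\zeta)$ is a product of single spin rotations, with $\zeta\in\mathbb C^L$ specifying the tilts, and $\xi$ contains only configurations with at least two flipped spins. Let $\xi_l$ be the amplitude for flipping exactly the pair $l,l+1$. The rest of $\xi$ is denoted by $\xi'=P'\xi$.

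In terms of reduced density operators, $A=4g\sum_l(\rho_{l,l+1}-\rho_l\otimes\rho_{l+1})$. Therefore

$$U^\dagger AU=A_0+O(1/g),\qquad A_0=4\sum_l\big(\xi_l|11\rangle\langle00|+{\rm h.c.}\big)_{l,l+1}.$$

Since $H$ and $A$ act on single bonds, $P'U^\dagger(H+A)U\Omega=0$ exactly. The components of Eq. (17) become

$$\begin{aligned}\dot\zeta&=f(\zeta)+O(1/g),\\ g^{-1}\dot\xi_l&=-j_l(\zeta)-4\xi_l+O(1/g),\\ \dot\xi'&=-P'\big[U^\dagger HU+A_0-\mathcal E(\zeta)\big]\xi+O(|\zeta|)+O(1/g).\end{aligned}$$

The field $f$ is the gradient descent of $\mathcal E$ on product states. The function $j_l$ is the amplitude with which bond $l$ of $U^\dagger HU$ flips both spins, so $j_l(0)=-n_z^2$. The $O(|\zeta|)$ term comes from $U^\dagger\dot U$. All remainders are smooth in $\zeta$, $\xi$ and $1/g$. For $L=2$ the last equation is absent, and the right side of the second is doubled.

At $1/g=0$ there is an equilibrium with $\zeta=0$ and $4\xi_l=n_z^2$, for which $H+A_0=H_*$. The equation for $\xi'$ is uniquely solvable, because $P'(H_*-\mathcal E(0))P'$ is positive definite.

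Eliminating the fast variables $\xi_l$ leaves a block triangular Jacobian. Its diagonal blocks are $f'(0)$ and $-P'(H_*-\mathcal E(0))P'$, both of which have negative spectrum. The fast eigenvalues are $-4g+o(g)$, or twice that for $L=2$. For large $g$, the implicit function theorem therefore gives a stable equilibrium $\psi_g$ of Eq. (17). As $g\to\infty$, one has $\psi_g\to\Omega$ and $H+A\to H_*$. Hence $\psi_g$ is the nondegenerate ground state of $H+A(c(\psi_g))$.

Fix such a $g$, and let $T$ and $1/\gamma_{\rm H}$ tend to zero. Lemma 2 applies with $N=2L+3$. For $c$ near $c(\psi_g)$, the state $\rho_c$ tends to the ground state of $H+A(c)$, and the excited populations are exponentially small in $\beta$. Only the elements $Y_{j1}$ and $Y_{1j}$ with $j>1$ survive in $\|Y\|_\rho$, and their denominators tend to $z+G_j-G_1$. This is the linear response of Eq. (17) at frozen $A$.

Thus $\Phi$ converges in $C^1$, and $\chi(z)$ converges uniformly for ${\rm Re}\,z\ge0$, to the corresponding objects for Eq. (17). Since $\psi_g$ is stable, the limit of $1-\chi(z)$ at $c(\psi_g)$ is invertible throughout this half plane, and it tends to the identity at infinity. The fixed point therefore persists, and it is stable by Eq. (7). Its mirror image is the second steady state. ∎

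**Discussion** - Equation (2) has two simple limits. For $\Delta\ll T\ll1/\log L$, the threshold is

$$\frac{\gamma_{\rm D}}{\gamma_{\rm H}}\simeq\frac{3}{\kappa L},$$

and Eq. (3) becomes $u=\tanh(\theta u)$. For $T\ll\Delta$, one finds $u=\sqrt{1-\theta^{-2}}$, and the control parameter used in Ref. [1] has the exponentially small critical value

$$\frac{\gamma_{\rm D}}{2\gamma_{\rm H}B\beta}\simeq\frac{3}{2\kappa}\sqrt{\frac{1-h^2}{\pi}}\;\frac{h^{L-1}}{L^{3/2}}.$$

Disentanglement of nearest neighbors alone is thus sufficient to destabilize the symmetric state at vanishing strength. The sum over all pairs used in Ref. [5] is not needed.

The symmetry is broken by the mixed covariance $c_{xz}$, which explains why $\kappa\simeq h^4/16$ in a weak field. The effective free energy $\langle H\rangle-T\mathcal S+g\sum c_{l,ab}^2$ of Ref. [1] does not capture this, since $A$ is not the gradient of its last term. Inserting Eq. (11) into it would give Eq. (2) with $\kappa$ replaced by $4+O(h^2)$. For long rings in a weak field, that prescription underestimates the threshold by a factor of about $64/h^4$.

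Weak and strong disentanglement lead to different magnetization curves. For example, with $g=T=L^{-3}$, Theorem 1 places the PT at the exact critical point $B=J$, with magnetization $(1-h^2)^{1/8}$. In the opposite regime, Theorem 3 yields the mean field value $\sqrt{1-h^2/4}$ for all $B<2J$.

Some questions remain open. Theorem 2 establishes that the steady state is not unique, but it does not prove stability of the magnetized states. Stability in Theorems 1 and 3 is local, and additional time dependent attractors are not excluded. The results are consequences of the ME, and they do not decide whether spontaneous disentanglement occurs in nature.

**Summary** - Disentanglement-induced bistability has been proved for transverse Ising rings of every size, at positive temperature. For long rings with $B<J$, the number of steady states changes from one to three at the threshold (2). By Theorem 2, any fixed disentanglement rate, however small, produces magnetized steady states in all sufficiently long rings. This requires only that thermalization be fast enough and that the temperature be low enough, with neither condition depending on $L$.

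**References**

[1] E. Buks, Phys. Rev. A **110**, 012439 (2024); arXiv:2405.17145.

[2] E. Buks, Adv. Quantum Technol., 2400036 (2024); arXiv:2404.17580.

[3] E. Buks, arXiv:2501.11046; arXiv:2512.01709.

[4] E. Buks, arXiv:2601.12344.

[5] E. Buks, arXiv:2608.04858.

[6] E. B. Davies, Commun. Math. Phys. **64**, 191 (1979); G. Jona-Lasinio, C. Presilla and C. Toninelli, Phys. Rev. Lett. **88**, 123001 (2002).

[7] J. van Wezel, arXiv:0804.3026; K. Landsman and R. Reuvers, arXiv:1210.2353.

[8] H. Grabert, Z. Phys. B **49**, 161 (1982); H. C. Öttinger, Phys. Rev. A **82**, 052119 (2010).

[9] B. Damski and M. M. Rams, arXiv:1308.5917.

[10] E. Buks and D. Schwartz, Phys. Rev. A **103**, 052217 (2021).

[11] S. Kwapień and A. Pełczyński, Studia Math. **34**, 43 (1970).

[12] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[13] G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura and Yu. Tykhyy, arXiv:0711.0457; N. Iorgov, V. Shadura and Yu. Tykhyy, arXiv:1011.2603.

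[14] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.7.

[16] H. Araki and T. Matsui, Commun. Math. Phys. **101**, 213 (1985).

[17] J. Kurmann, H. Thomas and G. Müller, Physica A **112**, 235 (1982).
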